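\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainquestion}{Main problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Leafless quantum graphs are determined\\ by their Bloch spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We show that the Bloch spectrum determines every leafless quantum graph up to isometry, among all quantum graphs. No assumption on planarity, higher connectivity or edge lengths is needed. For a graph with leaves it determines the core, and for every core there are non-isometric graphs with leaves that share a Bloch spectrum. A small part of the Bloch spectrum suffices. One spectrum at a known transcendental flux is enough. If the graph has at least two independent cycles, so is the lowest eigenvalue along a short piece of a generic ray.

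We also show that, without a magnetic field, the largest isospectral family of leafless quantum graphs with first Betti number $n$ has size $e^{\Theta(n\log n)}$.

\tableofcontents

\chapter{Introduction}

The spectrum of the Laplacian does not determine a quantum graph. A magnetic field supplies further spectra, one for each choice of fluxes through the cycles, and together they form the Bloch spectrum. Rueckriemen \cite{Rue11,Rue13} asked whether this larger collection determines the graph, and proved that it does for planar $3$-connected graphs.

We show that the answer is yes for every graph without leaves. A graph with leaves consists of its core, which has no leaves, with trees attached. The core is always determined, and the trees in general are not.

\section{History}

\subsection{Isospectral quantum graphs}

Gutkin and Smilansky \cite{GS} showed that the spectrum determines a graph among those with rationally independent edge lengths. Without this hypothesis there are many isospectral graphs, see \cite{vB,GS,KM,Pis}. A leafless graph can even be isospectral to a graph with leaves \cite{KM,Pis}. Rueckriemen \cite{Rue11} proved that an isospectral family of leafless graphs has at most $e^{7\LL\log\LL}$ members, where $\LL$ is the total length and the shortest edge has length $1$. He also gave families whose size is exponential in the number of edges.

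\subsection{The Bloch spectrum}

The starting point of \cite{Rue11,Rue13}, and ours, is that the Bloch spectrum determines the length $l(h)$ of a shortest closed walk in each homology class $h\neq0$. From this Rueckriemen recovered the Albanese torus, the block structure, planarity, and all planar $3$-connected graphs.

Caporaso and Viviani \cite{CV} determined exactly what the Albanese torus knows about a metric graph. Combined with Rueckriemen's result, their theorem already distinguishes $3$-connected graphs from each other, planar or not. It also shows the limits of that route. The torus does not see bridges, the points where blocks are attached, the individual lengths in a cut of two edges, or Whitney twists. We have to recover all of these.

Other reconstruction theorems use different data. A leafless graph is determined by the lengths of all its free homotopy classes \cite{CM}. Can\c{c}ado, Coutinho and Spier \cite{CCS} recently showed that a combinatorial graph that is not unicyclic is determined by the isomorphism type of its maximal abelian cover. Kurasov's magnetic boundary control \cite{Kur} uses the dependence of a Titchmarsh--Weyl function on the fluxes. In the discrete setting, flat bands of maximal abelian covers are studied in \cite{LMST}, and irreducibility of Bloch varieties for generic parameters in \cite{FL}. We will need an irreducibility statement that holds for all edge lengths.

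\section{Overview}

Let $G$ be a connected quantum graph with first Betti number $n$ and total length $\LL$. For a real $1$-form $\alpha$ let $\Spec_\alpha(G)$ be the spectrum of $\Delta_\alpha=(d+2\pi i\alpha)^*(d+2\pi i\alpha)$. The following question is from \cite{Rue11}.

\begin{mainquestion}
Does the map $\alpha\mapsto\Spec_\alpha(G)$, given on the abstract torus $H^1(G,\R)/H^1(G,\Z)\cong\R^n/\Z^n$, determine $G$ up to isometry?
\end{mainquestion}

Chapters 2 and 3 contain the facts on graphs and on the trace formula that we need. In Chapter 4 we prove a rigidity theorem for the function $l$.

\begin{theorem}\label{thm:length}
Let $G$ and $G'$ be leafless, and let $\phi:H_1(G,\Z)\to H_1(G',\Z)$ be an isomorphism with $l(\phi h)=l(h)$ for all $h\ne0$. Then there is an isometry $F:G\to G'$ with $F_*=\pm\phi$ on the homology of each block.
\end{theorem}

In Chapter 5 we deduce our answer to the main problem.

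\begin{theorem}\label{thm:main}
Bloch isospectral quantum graphs have isometric cores and the same total length. In particular, any quantum graph that is Bloch isospectral to a leafless graph is isometric to it.
\end{theorem}

Call $\alpha$ \textbf{transcendental} if the numbers $e^{2\pi i\alpha(h_j)}$ are algebraically independent over $\Q$ for a basis $h_1,\dots,h_n$ of $H_1(G,\Z)$. Almost every $\alpha$ is transcendental. By the Lindemann--Weierstrass theorem one may take the $2\pi\alpha(h_j)$ to be square roots of distinct primes.

\begin{theorem}\label{thm:single}
Let $\phi:H_1(G,\Z)\to H_1(G',\Z)$ be an isomorphism, let $\alpha$ be transcendental, and let $\alpha'\circ\phi=\alpha$. If $\Spec_\alpha(G)=\Spec_{\alpha'}(G')$, then $G$ and $G'$ are Bloch isospectral.
\end{theorem}

Following \cite{Rue11}, call $\alpha$ \textbf{generic} if the ray $t\alpha$ is dense in the torus. The reconstruction there uses the full spectra along a piece of such a ray. In Chapter 6 we show that the lowest eigenvalue suffices. Here the fluxes need not be known.

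\begin{theorem}\label{thm:ground}
Let $\alpha$ and $\alpha'$ be generic harmonic forms on $G$ and $G'$. Assume that $G$ has $n\ge2$ and that $|\alpha|$ is not the same on all edges. If $\Delta_{t\alpha}$ and $\Delta_{t\alpha'}$ have the same lowest eigenvalue for all $t\in[0,\varepsilon)$, then $G$ and $G'$ have isometric cores and the same total length. In particular, they are isometric if one of them is leafless.
\end{theorem}

The condition on $|\alpha|$ excludes finitely many lines, and none if some vertex has odd degree. Neither it nor the condition $n\ge2$ can be dropped. In Chapter 7 we show that Theorem \ref{thm:main} is sharp for every core.

\begin{theorem}\label{thm:leaves}
For every leafless graph $K$ there are arbitrarily large families of pairwise non-isometric, Bloch isospectral graphs with core $K$.
\end{theorem}

Chapter 8 measures how much ambiguity the magnetic field removes. Let $I(n)$ be the largest size of a family of pairwise non-isometric leafless graphs with Betti number $n$ that are isospectral for $\Delta_0$.

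\begin{theorem}\label{thm:count}
For $n\ge7$ we have $\lfloor (n-1)/2\rfloor!\le I(n)\le(4n)^{4n}$.
\end{theorem}

In the normalization of \cite{Rue11} we have $n\le\LL$, so this improves the upper bound given there and removes its dependence on the lengths. Chapter 9 treats disconnected graphs.

We do not classify Bloch isospectral graphs with leaves, and we do not decide whether families of them are always finite. We also leave a constant factor between the two bounds for $\log I(n)$.

\chapter{Combinatorial graph theory}

Graphs are finite, may have loops and multiple edges, and are connected until Chapter 9. Each edge has a length $L(e)>0$, and we regard the graph as a metric space with the path metric $d$. Vertices of degree $2$ are suppressed, except for one on a circle.

A \textbf{cycle} is a subgraph homeomorphic to a circle. A \textbf{bridge} is an edge that lies on no cycle. The \textbf{core} is what remains after repeatedly deleting leaves together with their edges. The core of a tree is a point.

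\section{The norm on homology}

Orient the edges and write $h\in H_1(G):=H_1(G,\Z)$ as $\sum h_e e$. The support of $h$ is the union of the edges with $h_e\neq0$. An oriented cycle $C$ has a class $[C]$. Set
\[
\|h\|=\sum_e L(e)|h_e|,\qquad \langle g,h\rangle=\sum_e L(e)g_eh_e .
\]
If $e$ is not a bridge, then $h\mapsto h_e$ maps $H_1(G)$ onto $\Z$. Two such edges are \textbf{in series} if these maps agree up to sign. For a series class $S$ let $h_S$ denote this map, with either sign, and let $L(S)$ be the total length of $S$.

The next lemma is an analogue for $\|\cdot\|$ of the Torelli theorem of \cite{CV}.

\begin{lemma}\label{lem:series}
Let $\phi:H_1(G)\to H_1(G')$ be an isomorphism that preserves $\|\cdot\|$.
\begin{enumerate}
\item There is a bijection $S\mapsto S'$ of series classes with $(\phi h)_{S'}=\pm h_S$ and $L(S')=L(S)$.
\item The map $\phi$ preserves $\langle\cdot,\cdot\rangle$.
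\item There is a bijection $C\mapsto C'$ of cycles with $\phi[C]=\pm[C']$. It preserves lengths, and $S\subset C$ if and only if $S'\subset C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\phi$ and the norm $\|h\|=\sum_S L(S)|h_S|$ to real homology. The hyperplanes $\{h_S=0\}$ are distinct, because proportional surjections onto $\Z$ agree up to sign. The norm fails to be differentiable exactly on their union. Across $\{h_S=0\}$, away from the other hyperplanes, its differential jumps by $2L(S)h_S$. This proves (1), and (2) follows from $\langle g,h\rangle=\sum_S L(S)g_Sh_S$.

By (1), $\phi$ preserves inclusions of supports. The classes $\pm[C]$ are exactly the primitive classes whose support is minimal among those of nonzero classes. This proves (3).
\end{proof}

\section{Blocks}

A graph with at least one edge is a \textbf{block} if it stays connected when any one point is removed. Equivalently, any two edges, equal or not, lie on a common cycle. The blocks of $G$ are its maximal subgraphs of this kind. They correspond to the classes of cycles under the equivalence relation generated by sharing an edge. Two of them meet in at most one point. A block with $n\ge2$ has no loops.

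The next proof adapts Tutte's argument for peripheral cycles \cite{Tut}.

\begin{lemma}\label{lem:peripheral}
A block $G$ with $n\ge2$ contains at least one of the following:
\begin{enumerate}
\item[(a)] a cycle $C$ such that $G\setminus C$ is connected;
\item[(b)] two vertices of degree at least $4$ joined by three edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cycle $C$ and a component $W$ of $G\setminus C$ so that the length of $W$ is as large as possible. Suppose there is another component $W_1$. Since $G$ is a block, every component has at least two boundary points.

Let $u\ne v$ be boundary points of $W_1$, and let $P$ be an arc joining them through $W_1$. They divide $C$ into arcs $Q_1$ and $Q_2$. If $W$ had a boundary point inside $Q_1$, the complement of the cycle $P\cup Q_2$ would have a component longer than $W$. The same holds for $Q_2$. Hence the boundary of $W$ is $\{u,v\}$. Since $u,v$ were arbitrary, every component of $G\setminus C$ has this same boundary.

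For each cycle $D\subset P\cup Q_1\cup Q_2$, the set $W$ is also a component of $G\setminus D$ of maximal length. By the argument just given, every component of $G\setminus D$ has boundary $\{u,v\}$. So $D$ has no other vertices, and $P,Q_1,Q_2$ are edges. As $W$ is attached to both $u$ and $v$, we have (b).
\end{proof}

\begin{lemma}\label{lem:delete}
Let $e,f$ be distinct edges with the same ends in a block with $n\ge2$, and let $L(e)\le L(f)$. Deleting the interior of $f$ leaves a block and does not change the distances between the remaining points.
\end{lemma}

\begin{proof}
A path through $f$ can be rerouted through $e$ without becoming longer. The two ends are also joined by an arc $P$ through a component of the complement of $e\cup f$. A path through $f$ that avoids a given point can be rerouted through $e$ or $P$ so that it still avoids that point.
\end{proof}

We will also use the well-known fact that a distance preserving bijection between the leaves of two metric trees extends to an isometry. A proof is in \cite[Chapter 2]{Rue11}.

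\chapter{Quantum graphs and a trace formula}

We represent each class in $H^1(G,\R)$ by its harmonic form $\alpha$. This form is a constant $\alpha_e$ on each oriented edge, the vector $(\alpha_e)$ lies in $H_1(G,\R)$, and the flux through $h$ is $\alpha(h)=\langle\alpha,h\rangle$. The operator $\Delta_\alpha$ belongs to the quadratic form
\[
\int_G|f'+2\pi i\alpha f|^2
\]
on continuous functions that are of Sobolev class $H^1$ on each edge. Spectra are counted with multiplicity. Zero is an eigenvalue if and only if all fluxes are integers, and it is then simple.

\begin{definition}
Two graphs are \textbf{Bloch isospectral} if there is an isomorphism $\phi:H_1(G)\to H_1(G')$ such that $\Spec_\alpha(G)=\Spec_{\alpha'}(G')$ whenever $\alpha'\circ\phi=\alpha$.
\end{definition}

This is the definition of \cite{Rue11}, since every Lie group isomorphism of the tori is induced by such a $\phi$.

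A \textbf{bond} $b$ is an edge with an orientation, and $\bar b$ is its reverse. If $b$ ends at the vertex $v$ where $b'$ starts, set $\sigma_{bb'}=2/\deg v-\delta_{b'\bar b}$. Otherwise set $\sigma_{bb'}=0$. Define
\[
U_{bb'}=\sigma_{bb'}\,e^{ikL(b)+2\pi i\int_b\alpha},\qquad \zeta(k,\alpha)=\det(I-U).
\]
We also use the matrix indexed by the vertices
\[
M_{vw}(k,\alpha)=\delta_{vw}\sum_{b\text{ from }v}\cot kL(b)-\sum_{b\text{ from }v\text{ to }w}\frac{e^{2\pi i\int_b\alpha}}{\sin kL(b)} .
\]

\begin{theorem}[\cite{KS,ACDMT,BK}]\label{thm:secular}
The nonzero zeros of $\zeta(\cdot,\alpha)$ are the numbers $\pm\sqrt\lambda$ with $0<\lambda\in\Spec_\alpha(G)$, and their orders are the multiplicities. The same holds for the function
\begin{equation}\label{eq:vertex}
\det M(k,\alpha)\prod_e\sin kL(e).
\end{equation}
\end{theorem}

Expanding the determinant shows that $\zeta$ is a finite sum of terms $a\,e^{iks+2\pi i\alpha(h)}$. Each term comes from a collection of closed walks that together use each bond at most once. Here $s$ is their total length and $h$ their total class, so $|h_e|\le1$. The empty collection contributes $1$. Hence $\zeta\to1$ as $\operatorname{Im}k\to\infty$, uniformly in $\alpha$ and $\operatorname{Re}k$.

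For large $\operatorname{Im}k$ we obtain the trace formula as an absolutely convergent series:
\begin{equation}\label{eq:trace}
-\log\zeta(k,\alpha)=\sum_{m\ge1}\frac{\operatorname{tr}U^m}{m}=\sum_{s,h}c(s,h)\,e^{iks+2\pi i\alpha(h)} .
\end{equation}
The coefficient $c(s,h)$ is a sum over the periodic orbits, that is, oriented closed walks without base point, of length $s$ and class $h$. Each orbit contributes the product of the $\sigma_{bb'}$ along it, divided by its repetition number. In particular $c(s,h)$ is \emph{rational}. Only finitely many pairs $(s,h)$ occur with $s$ below any given bound.

\begin{lemma}\label{lem:hadamard}
The spectrum $\Spec_\alpha(G)$ determines $\LL$, the function $\zeta(\cdot,\alpha)$, and the sum $\sum_hc(s,h)e^{2\pi i\alpha(h)}$ for every $s$.
\end{lemma}

\begin{proof}
Weyl's law gives $\LL$. By Hadamard's theorem, two functions $\zeta$ with the same nonzero zeros have a quotient $k^me^{ak+b}$. It tends to $1$ as $\operatorname{Im}k\to\infty$, so it equals $1$. The sums are the coefficients of the Dirichlet series \eqref{eq:trace}.
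\end{proof}

The following observation is due to Rueckriemen \cite[Chapter 8]{Rue11}.

\begin{lemma}\label{lem:minimal}
For $h\ne0$ we have $l(h)=\min\{s:c(s,h)\ne0\}$. The function $l$ is the same for $G$ and for its core.
\end{lemma}

\begin{proof}
A shortest orbit in the class $h$ never backtracks. So it stays in the core and its contribution is positive.
\end{proof}

\chapter{The homology of a quantum graph}

In this chapter we prove Theorem \ref{thm:length}. We use only two consequences of $l$: the norm, and the distances between cycles. The proof is an induction in which contracted cycles become marked points.

\begin{definition}
A \textbf{marked graph} is a graph with a finite family of points $x_i$, not necessarily distinct. Its \textbf{probes} are its cycles and its marks. A \textbf{matching} between marked graphs with the same index set is an isomorphism $\phi:H_1(G)\to H_1(G')$ that preserves $\|\cdot\|$ and satisfies
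\[
d(A,B)=d(A',B')\quad\text{for all probes }A,B .
\]
Here $A\mapsto A'$ is given by Lemma \ref{lem:series} on cycles and by $x_i\mapsto x_i'$ on marks.
\end{definition}

\begin{lemma}\label{lem:matching}
An isomorphism that preserves $l$ is a matching of graphs without marks.
\end{lemma}

\begin{proof}
Take $|h_e|$ copies of each edge $e$, directed according to the sign of $h_e$, and add one copy of every bond. This directed graph is connected and balanced, so it has an Euler tour. Hence $\|h\|\le l(h)\le\|h\|+2\LL$, and $\|h\|=\lim_{m\to\infty} l(mh)/m$. So the norm is preserved.

By Lemma \ref{lem:series}, cycles $C,D$ share an edge if and only if $C',D'$ do, and then both distances are zero. Otherwise, for any orientations,
\[
l([C]+[D])=L(C)+L(D)+2d(C,D).
\]
Indeed, the right side is the length of a walk in this class. Any walk in the class uses every edge of $C\cup D$ and uses every other edge an even number of times. Its image contains a path from $C$ to $D$ made of such other edges.
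\end{proof}

\section{Determining a block}

\begin{proposition}\label{prop:block}
Let $\phi$ be a matching between marked blocks $G$ and $G'$. Then there is an isometry $F:G\to G'$ with $F_*=\pm\phi$ and $F(x_i)=x_i'$ for all $i$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all sets of marks at once. We may replace $\phi$ by $-\phi$ at any time.

For $n=1$ both graphs are the circle $\R/\ell\Z$. If there are marks, rotate so that $x_1=x_1'=0$. Then $x_i'=\pm x_i$ for all $i$. If $2x_j\ne0$ for some $j$, reflect so that $x_j'=x_j$. If now $x_i'=-x_i$, then $x_i-x_j=\pm(x_i+x_j)$, which forces $2x_i=0$. So $x_i'=x_i$ for all $i$.

Let $n\ge2$. In Steps 1 and 2, which treat the two cases of Lemma \ref{lem:peripheral}, we find a cycle $C$ and an isometry $F$ such that
\begin{enumerate}
\item[(i)] $F_*=\phi$, and $F(x_i)=x_i'$ whenever $x_i\notin C$;
\item[(ii)] any two vertices of $C$ are joined by an arc whose interior misses $C$.
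\end{enumerate}
Step 3 deals with the marks on $C$. Note that $x_i\in C$ if and only if $x_i'\in C'$.

\medskip\noindent
\emph{Step 1: there is a cycle $C$ with $G\setminus C$ connected.}
Then (ii) holds. Contract $C$ and $C'$ to points $c$ and $c'$, and call the resulting graphs $\bar G$ and $\bar G'$. The graph $\bar G$ is a block. Indeed, $\bar G\setminus\{c\}=G\setminus C$, and the complement of any other point is the image of a connected set.

We have $H_1(\bar G)=H_1(G)/\Z[C]$, and the image of $h$ has norm $\sum_{S\not\subset C}L(S)|h_S|$. So $\phi$ induces a norm preserving isomorphism $\bar\phi:H_1(\bar G)\to H_1(\bar G')$. The graph $\bar G'$ has no bridges, and by Lemma \ref{lem:series} any two of its edges lie on a common cycle. So it is a block too.

Mark $\bar G$ with $c$ and the images of the $x_i$, and mark $\bar G'$ in the same way. Each cycle of $\bar G$ is the image of a cycle $D$ of $G$, obtained by closing it up along $C$ if necessary. The corresponding cycle of $\bar G'$ is the image of $D'$. Thus every probe is the image of a probe. The images of $A$ and $B$ have distance
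\[
\min\{d(A,B),\ d(A,C)+d(C,B)\}.
\]
Hence $\bar\phi$ is a matching. By induction there is an isometry $\bar F$ that respects all marks, and we may assume $\bar F_*=\bar\phi$.

Parametrize $C$ and $C'$ by $\R/\ell\Z$, oriented so that $\phi[C]=[C']$. A direction $\xi$ at $c$ is a direction in which one can leave $C$, at some point $a(\xi)\in\R/\ell\Z$. Let $a'(\xi)$ be the point of $C'$ that belongs to $\bar F\xi$.

Given $\xi\ne\eta$, choose a cycle of $\bar G$ that leaves $c$ along $\xi$ and returns along $\eta$, and lift its class to $h\in H_1(G)$. The part of $h$ on $C$ is a chain from $a(\eta)$ to $a(\xi)$. The class $\phi h$ is a lift of the image of this cycle under $\bar F$. Therefore
\[
a(\xi)-a(\eta)\equiv\langle h,[C]\rangle=\langle\phi h,[C']\rangle\equiv a'(\xi)-a'(\eta)\pmod{\ell}.
\]
After rotating the parameter on $C'$ we have $a'=a$. So $\bar F$ on $G\setminus C$ and the identity of $\R/\ell\Z$ fit together to an isometry $F:G\to G'$. For every $h$, the class $F_*h-\phi h$ is a multiple of $[C']$. It is also orthogonal to $[C']$, since both maps preserve the inner product and send $[C]$ to $[C']$. Thus $F_*=\phi$, and (i) holds.

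\medskip\noindent
\emph{Step 2: vertices $u,v$ of degree at least $4$ are joined by edges $e_1,e_2,e_3$.}
Let $e_3$ be a longest of the three and put $C=e_2\cup e_3$. Then (ii) holds.

Each $e_j$ is a series class by itself, since it is the only common edge of two cycles. Let $e_j'$ be the corresponding class in $G'$. By Lemma \ref{lem:series}, the union of the $e_j'$ has Betti number $2$ and contains exactly the three cycles $e_i'\cup e_j'$. So it consists of three arcs $e_1',e_2',e_3'$ with common ends $u',v'$.

Suppose $G'$ had a vertex inside the arc $e_j'$. A cycle through a third edge at this vertex and one of the two adjacent edges of the arc would omit the other one. This is impossible for edges in series. Hence $e_j'$ is a single edge, of length $L(e_j)$.

Delete the interiors of $e_3$ and $e_3'$ and keep only the marks off $C$ and $C'$. By Lemma \ref{lem:delete} we get marked blocks $G_1$ and $G_1'$, and $\phi$ restricts to a matching between them. By induction there is an isometry $F:G_1\to G_1'$ that respects these marks, and we may assume $F_*=\phi$ on $H_1(G_1)$.

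The map $F$ sends $e_1\cup e_2$ to $e_1'\cup e_2'$. Since $u$ and $v$ still have degree at least $3$, we can choose the names so that $F(u)=u'$ and $F(v)=v'$. Orient the $e_j$ from $u$ to $v$ and the $e_j'$ from $u'$ to $v'$. Extend $F$ by mapping $e_3$ to $e_3'$.

A cycle of $G_1$ through $e_2$ and a third edge at $u$ omits $e_1$. Applying $F_*=\phi$ to its class shows that $F(e_2)=e_2'$ and that the sign in $(\phi h)_{e_2'}=\pm h_{e_2}$ is positive. So $\phi(e_2-e_3)=e_2'-e_3'=F_*(e_2-e_3)$, and (i) holds.

\medskip\noindent
\emph{Step 3: the marks on $C$.}
Identify $G'$ with $G$ by $F$. Then $\phi$ is the identity, and $x_i'=x_i$ for the marks off $C$. We are done unless some mark on $C$, say $x_1$, has $x_1'\ne x_1$.

Let $J$ be an edge of $C$, with ends $u\ne v$ and length $\ell$. By (ii) there is a cycle $D_J$ that meets $C$ exactly in $J$. There is also a cycle $D^J$ that meets $C$ exactly in the complement of the interior of $J$. If $x\in J$ is at position $t$ measured from $u$, and the probe $A$ misses the interior of $J$, then
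\begin{equation}\label{eq:edge}
d(x,A)=\min\{t+d(u,A),\ \ell-t+d(v,A)\}.
\end{equation}
The distance to $D_J$ shows that $x_i\in J$ implies $x_i'\in J$. The distance to $D^J$, which is $\min\{t,\ell-t\}$, then shows that $x_i'$ is either $x_i$ or its mirror image in $J$.

From now on let $J$ contain $x_1$. Then $x_1$ and $x_1'$ have positions $t$ and $\ell-t$, with $t\ne\ell/2$. We claim that
\begin{equation}\label{eq:equi}
d(u,A)=d(v,A)\quad\text{if $A'=A$ and $A$ misses the interior of $J$.}
\end{equation}
Otherwise the four numbers that occur in \eqref{eq:edge} for $x_1$ and $x_1'$ have a unique smallest one, and $d(x_1,A)\ne d(x_1',A)$.

If $C$ has three or more edges, let $J_1$ be its other edge at $u$. Then $D_{J_1}$ contains $u$ but not $v$, contrary to \eqref{eq:equi}. So $C$ consists of two edges $e,f$ from $u$ to $v$, say with $L(e)\le L(f)$. Let $\rho$ be the reflection of $C$ that reverses both.

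We claim that $x_j'=\rho x_j$ for every mark on $C$. Suppose instead that $x_j'=x_j\ne\rho x_j$. Then $x_j$ is not a midpoint, so it is strictly closer to one of $u,v$. By \eqref{eq:equi} it lies in the interior of $J$. One of $x_1,x_1'$ lies in the same half of $J$ as $x_j$. Let $r,s<\ell/2$ be the positions of these two points, measured from the end of $J$ in that half. Their distance is at most $|r-s|$. The other one of $x_1,x_1'$ has distance at least
\[
\min\{\ell-r-s,\ r+s+d(u,v)\}>|r-s|
\]
from $x_j$. This contradicts $d(x_1,x_j)=d(x_1',x_j')$.

It remains to find an isometry $\iota$ of $G$ with $\iota_*=-1$ that equals $\rho$ on $C$ and fixes the marks off $C$. Let $G_0$ be the block obtained by deleting the interior of $f$, and let $m$ be the midpoint of $e$. Mark $G_0$ in two ways. Both use $m$ and the marks off $C$. The first uses $u$ in addition, and the second uses $v$.

The identity is a matching between these two marked blocks. This follows from \eqref{eq:equi}, Lemma \ref{lem:delete} and $d(u,m)=d(v,m)$, because a cycle that meets the interior of $J$ contains both $u$ and $v$. By induction there is an isometry $\iota$ of $G_0$ with $\iota_*=\pm1$ that fixes $m$ and the marks off $C$ and sends $u$ to $v$.

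The arc $e$ is the closed ball of radius $L(e)/2$ about $m$, so $\iota$ maps it to itself and reverses it. Since $e$ lies on a cycle of $G_0$, we get $\iota_*=-1$. Extend $\iota$ by the reflection of $f$. The extension also sends $[C]$ to $-[C]$, so it has the required properties.
\end{proof}

\section{Assembling the blocks}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By Lemma \ref{lem:matching}, $\phi$ is a matching. By Lemma \ref{lem:series} it induces a bijection $B\mapsto B'$ of blocks and maps $H_1(B)$ onto $H_1(B')$. Distances between blocks, and between blocks and cycles, are minima of distances between cycles. So they are preserved.

Fix a block $B$. Each component of $G\setminus B$ is attached to $B$ at a single point, so distances in $B$ agree with those in $G$. For any other block $A$, all paths from $A$ enter $B$ at the same point $p_B(A)$. For a cycle $C\subset B$ and blocks $A,A_1,A_2\ne B$ we have
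\begin{align*}
d(p_B(A),C)&=d(A,C)-d(A,B),\\
d(p_B(A_1),p_B(A_2))&=\max\{0,\ d(A_1,A_2)-d(A_1,B)-d(A_2,B)\}.
\end{align*}
So $\phi$ restricts to a matching from $B$, marked with the $p_B(A)$, to $B'$, marked with the $p_{B'}(A')$. Proposition \ref{prop:block} gives isometries $F_B:B\to B'$ that respect these marks and induce $\pm\phi$.

For $x\in A$ and $y\in B$ in different blocks,
\[
d(x,y)=d(x,p_A(B))+d(A,B)+d(p_B(A),y).
\]
Hence the $F_B$ agree where blocks meet. Together they give a distance preserving bijection $F:X\to X'$ between the unions of all blocks.

The closure of a component of $G\setminus X$ is a tree made of bridges. Since $G$ is leafless, the leaves of this tree are exactly its points in $X$. Call distinct $x,y\in X$ \emph{neighbors} if no third point $z\in X$ has $d(x,z)+d(z,y)=d(x,y)$. An arc made of bridges is the only arc between its ends. It follows that $x,y$ are neighbors if and only if they are leaves of a common tree. It also follows that if $x,y$ are leaves of one tree and $y,z$ are leaves of another, then $x,z$ are not neighbors.

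So the leaf sets of the trees are the maximal sets of at least two pairwise neighbors. The map $F$ therefore matches these leaf sets, and it extends isometrically over each tree. The result is a length preserving homeomorphism $G\to G'$, that is, an isometry.
\end{proof}

\chapter{Determining the graph from the Bloch spectrum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hadamard} and the linear independence of characters, $c(s,h)=c'(s,\phi h)$ for all $s$ and $h$. By Lemma \ref{lem:minimal}, $\phi$ preserves the function $l$ of the cores. They are isometric by Theorem \ref{thm:length}, or trivially if $n=0$. The total lengths agree by Lemma \ref{lem:hadamard}. If $G$ is leafless, the core of $G'$ thus has the same length as $G'$, so it is all of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
By Lemma \ref{lem:hadamard}, for each $s$ we have
\[
\sum_h\bigl(c(s,h)-c'(s,\phi h)\bigr)e^{2\pi i\alpha(h)}=0 .
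\]
This is a Laurent polynomial with rational coefficients, evaluated at algebraically independent numbers. So all its coefficients vanish. By \eqref{eq:trace}, the functions $\zeta$ of the two graphs agree at all corresponding fluxes. By Theorem \ref{thm:secular} so do the spectra.
\end{proof}

\begin{remark}
Both theorems remain true if we only know that $\Delta_\alpha+q$ and $\Delta_{\alpha'}+q'$ are isospectral for some bounded real potentials. We use an argument of Kurasov and Suhr \cite{KSu}. By the min-max principle, the square roots of the eigenvalues of $\Delta_\alpha$ and $\Delta_{\alpha'}$ satisfy $k_j-k_j'\to0$. Choose $\tau_m\to\infty$ with $e^{i\tau_mL(e)}\to1$ for all edges of both graphs. Then $\zeta(k+\tau_m,\alpha)\to\zeta(k,\alpha)$ locally uniformly, and likewise for $G'$. By Hurwitz's theorem the two functions have the same zeros with the same orders. So $\Delta_\alpha$ and $\Delta_{\alpha'}$ are isospectral.
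\end{remark}

\begin{example}
The flux has to be known in Theorem \ref{thm:single}. Consider three unit edges with common ends, and two unit loops joined by a unit edge. The functions \eqref{eq:vertex} are
\[
\sin k\,\bigl(9\cos^2k-|1+z_1+z_2|^2\bigr),\qquad
\sin k\,\bigl((3\cos k-2\cos\theta_1)(3\cos k-2\cos\theta_2)-1\bigr),
\]
where $z_j$ and $e^{i\theta_j}$ are the phases around basic cycles. They agree if $\cos\theta_2=-\cos\theta_1$ and $|1+z_1+z_2|^2=1+4\cos^2\theta_1$. So for an open set of fluxes on the first graph, the spectrum also occurs on the second.
\end{example}

\chapter{Determining the graph from the lowest eigenvalue}

Let $\lambda(\beta)$ be the lowest eigenvalue of $\Delta_\beta$. Zero is a simple eigenvalue of $\Delta_0$. By analytic perturbation theory \cite{Kato} there is an open ball $\mathcal B$ about $0$ in $H^1(G,\R)$ on which $\lambda$ is simple and real analytic, and positive except at $0$. It is even, by complex conjugation. Since $\beta$ is harmonic, the part of $\Delta_\beta$ that is linear in $\beta$ annihilates constants. Hence
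\begin{equation}\label{eq:quadratic}
\lambda(\beta)=\frac{4\pi^2\langle\beta,\beta\rangle}{\LL}+O(|\beta|^4).
\end{equation}

Let $\alpha$ be generic. By Kronecker's theorem, the map $\Psi(h)=2\pi\alpha(h)$ is injective on $H_1(G,\Q)$. For small $t>0$ put
\[
\kappa(t)=\sqrt{\lambda(t\alpha)},\qquad Z(k,t)=\zeta(k,t\alpha).
\]
Let $\Lambda,\Gamma\subset\R$ be finitely generated groups, with $\Lambda$ containing the edge lengths and $\Gamma$ containing $\Psi(H_1(G))$. Then $Z$ lies in the ring $\mathcal R$ of finite sums
\[
\sum a_{s,\mu}\,e^{isk+i\mu t},\qquad (s,\mu)\in\Lambda\times\Gamma .
\]
We call $(s,\mu)$ an exponent and $\mu$ a frequency of the sum if $a_{s,\mu}\ne0$. The ring $\mathcal R$ is a ring of Laurent polynomials, so it has unique factorization.

For an additive real function $\omega$ of the exponents, the \textbf{width} of a nonzero element is $\max\omega-\min\omega$. Its \textbf{initial part} is the sum of the terms with least $\omega$. Under multiplication, initial parts multiply, widths add, and the convex hulls of the exponents add.

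\section{The factor of the lowest eigenvalue}

\begin{lemma}\label{lem:factor}
Let $P$ be an irreducible factor of $Z$ in $\mathcal R$, multiplied by a unit so that $0$ is one of its frequencies.
\begin{enumerate}
\item All frequencies of $P$ lie in $\Psi(H_1(G,\Q))$.
\item If $n\ge2$ and $P(\kappa(t),t)=0$ for all small $t>0$, then $Z=e^{i\nu t}q(k)P$, where $\nu\in\Gamma$ and $q\in\mathcal R$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=PQ$. For every additive function of the frequency that vanishes on $\Psi(H_1(G))$, the width of $Z$ is zero, and hence so are those of $P$ and $Q$. This proves (1), and the same statement for $Q$.

We now regard frequencies as elements of $H_1(G,\Q)$. Replacing $e^{i\Psi(h)t}$ by $e^{2\pi i\beta(h)}$ gives a factorization $\zeta(k,\beta)=P(k,\beta)Q(k,\beta)$ for all $\beta\in H^1(G,\R)$. The zero of $\zeta(\cdot,t\alpha)$ at $\kappa(t)$ is simple, so $Q$ does not vanish there. Therefore
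\begin{equation}\label{eq:sheet}
P\bigl(\sqrt{\lambda(\beta)},\beta\bigr)=0
\end{equation}
for $\beta$ near $t\alpha$. Since $n\ge2$, the set $\mathcal B\setminus\{0\}$ is connected, and \eqref{eq:sheet} holds on all of it.

Let $H^+$ be the group generated by $H=H_1(G)$ and the frequencies of $P$, and let $N$ be the index of $H$ in it. Each character $\chi$ of $H^+/H$ extends to a homomorphism $\Gamma\to\C^*$. Multiplying each term by the value of $\chi$ on its frequency is an automorphism of $\mathcal R$ that fixes $Z$. The $N$ images $P^\chi$ of $P$ are distinct. They have the same exponents and the same terms of frequency $0$, so no two differ by a unit. Hence
\begin{equation}\label{eq:norm}
Z=Q_1\prod_\chi P^\chi\quad\text{for some }Q_1\in\mathcal R .
\end{equation}

Let $e$ be an edge that is not a bridge, and let $e^*$ be the cohomology class $h\mapsto h_e$. Choose a small $\theta_0>0$ and put $k_0=\sqrt{\lambda(\theta_0e^*)}$. The function $\theta\mapsto P(k_0,\theta e^*)$ is a Laurent polynomial in $e^{2\pi i\theta/N}$, because $NH^+\subset H$. It vanishes at $\pm\theta_0$, by \eqref{eq:sheet} and the evenness of $\lambda$. It does not vanish at $0$, because $k_0^2$ is not an eigenvalue of $\Delta_0$.

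So $P$ has width at least $2/N$ with respect to $h_e$. The width of $Z$ is at most $2$. By \eqref{eq:norm} the width of $Q_1$ is zero. As this holds for every such $e$, the factor $Q_1$ has only one frequency.

It remains to show that $N=1$. Let $C$ be an oriented cycle and put $\omega(s,h)=s-\langle h,[C]\rangle$. In a term of $\zeta$, each bond of $C$ contributes $0$ to $\omega$ and every other bond contributes a positive amount. So the initial part of $\zeta$ is
\begin{equation}\label{eq:initial}
1-e^{ikL(C)+2\pi i\beta([C])}\prod_{v\in C}\frac{2}{\deg v}.
\end{equation}
The initial part of $Q_1$ is a single term, and those of the $P^\chi$ all have the same exponents. The convex hull of these exponents is therefore a translate of the segment from $0$ to $(L(C),[C])/N$. Its ends are exponents of $P$, so $[C]/N\in H^+$.

The cycles generate $H$, so $H^+$ contains $\frac1NH$. This gives $N\ge N^n$, and thus $N=1$.
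\end{proof}

\section{Comparing two graphs}

We use the following case of the Ax--Schanuel theorem.

\begin{theorem}[{\cite[Theorem 3]{Ax}}]\label{thm:ax}
Let $f_1,\dots,f_r$ be analytic functions on an interval such that no nontrivial rational linear combination of them is constant. Then the field $\C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})$ has transcendence degree at least $r+1$ over $\C$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Shrink $\varepsilon$ so that $t\alpha$ and $t\alpha'$ stay in the balls chosen above. We first show that $\kappa$ is not affine on $(0,\varepsilon)$. If it were, then by \eqref{eq:quadratic} the eigenvalue $\lambda(t\alpha)$ would equal $4\pi^2t^2\langle\alpha,\alpha\rangle/\LL$. This is the Rayleigh quotient of the constant function $1$, which would then be an eigenfunction. But $\Delta_{t\alpha}1=4\pi^2t^2\alpha_e^2$ on the edge $e$, and $|\alpha_e|$ is not constant.

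Choose $\Lambda$ and $\Gamma$ large enough for both graphs, with bases $(s_j)$ and $(\mu_j)$. Let $r$ be the sum of their ranks. Since $\kappa$ is not affine, the $r$ functions $is_j\kappa(t)$ and $i\mu_jt$ satisfy the hypothesis of Theorem \ref{thm:ax}. They generate a field of transcendence degree at most $2$. So their exponentials generate a field of transcendence degree at least $r-1$.

The elements of $\mathcal R$ that vanish on the curve $k=\kappa(t)$ therefore form a prime ideal of height at most $1$. It contains $Z$ and $Z'$, which are nonzero. By unique factorization it is generated by one irreducible element $P$, which divides both. Normalize $P$ as in Lemma \ref{lem:factor}.

By part (2) of that lemma, $Z=e^{i\nu t}q(k)P$. By \eqref{eq:initial}, the frequencies of $Z$ include $0$ and all $\Psi([C])$. So the frequencies of $P$ span a rational space of dimension $n$. Part (1), applied to $G'$, shows that $G'$ has Betti number at least $n\ge2$. Now part (2) applies to $G'$ as well, and
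\[
\frac{Z(k,t)}{Z'(k,t)}=e^{i(\nu-\nu')t}\,\frac{q(k)}{q'(k)} .
\]
For large $\operatorname{Im}k$ the left side is close to $1$ for all real $t$. Hence $\nu=\nu'$, and $\log Z-\log Z'$ does not depend on $t$. By \eqref{eq:trace}, for each $s$ the function
\[
\sum_hc(s,h)e^{i\Psi(h)t}-\sum_{h'}c'(s,h')e^{i\Psi'(h')t}
\]
is constant.

The maps $\Psi$ and $\Psi'$ are injective, and by Lemma \ref{lem:minimal} every nonzero class occurs for some $s$. So $\Psi(H_1(G))=\Psi'(H_1(G'))$, and the isomorphism $\phi=\Psi'^{-1}\Psi$ satisfies $c(s,h)=c'(s,\phi h)$ for $h\ne0$. Thus $\phi$ preserves $l$, and the cores are isometric by Theorem \ref{thm:length}.

Finally, $\phi$ preserves the inner product and $\alpha'\circ\phi=\alpha$. Hence $\langle\alpha,\alpha\rangle=\langle\alpha',\alpha'\rangle$, and \eqref{eq:quadratic} gives $\LL=\LL'$.
\end{proof}

\begin{remark}
Suppose all degrees are even and the edge lengths are rationally independent. The unit form along an Euler tour is then harmonic and generic, and $\lambda(t\alpha)=4\pi^2t^2$ for small $t$, whatever the graph. So the condition on $|\alpha|$ is needed.

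A circle with one pendant edge and its connected double cover, with the lifted form, have the same lowest eigenvalue for small $t$. Their cores have different lengths. So the condition $n\ge2$ is needed.
\end{remark}

\chapter{Graphs with leaves}

We use the known method of exchanging subgraphs with the same Titchmarsh--Weyl function \cite{KM,Pis}. Suppose a rooted graph $Y$, on which $\alpha=0$, is attached by its root at a vertex $v$. Eliminate the other vertices of $Y$ from $M$ by a Schur complement. In \eqref{eq:vertex}, the effect of $Y$ is then a factor that depends only on $Y$, together with a summand $-y_Y(k)$ in the entry $M_{vv}$. The following rules come directly from the definition of $M$.
\begin{enumerate}
\item A point has $y=0$, and a loop of length $2x$ has $y=2\tan kx$.
\item The functions $y$ add when roots are glued together.
\item Joining the root to a new root by $p$ parallel edges of length $x$ replaces $y$ by $p\,(y+p\tan kx)/(p-y\tan kx)$.
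\end{enumerate}
Permuting attached graphs that have the same function $y$ does not change \eqref{eq:vertex}, so it does not change the spectrum.

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
Let $Y_1$ consist of three pendant edges of length $3$ at the root. Let $Y_2$ consist of three unit edges at the root, two of which carry three pendant unit edges at their far end. With $\tau=\tan k$,
\[
y_{Y_1}=3\tan3k=\frac{9\tau-3\tau^3}{1-3\tau^2}=\tau+2\cdot\frac{4\tau}{1-3\tau^2}=y_{Y_2}.
\]
Attach a pendant edge to $K$ and choose $2m$ points in its interior. Attach $Y_1$ at $m$ of them and $Y_2$ at the others. Harmonic forms vanish off the core, so these $\binom{2m}{m}$ graphs are Bloch isospectral.

The chosen points are the only vertices of degree $5$ off the core, and their distances from the core are distinct. An isometry must therefore respect their order. Those that carry $Y_2$ are the ones adjacent to a vertex of degree $4$ off the core. So no two of the graphs are isometric.
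\end{proof}

\begin{example}
Even the points where trees meet the core are not determined. Take the complete graph $K_4$ with one triangle of side length $3$ and remaining edges of lengths $4$, $5$ and $6$. It has no nontrivial isometry. Orient the triangle, and attach a pendant unit edge to each side at distance $1$ from its start. For a second graph use distance $2$ instead. These graphs are not isometric.

After the new vertices are eliminated, each side contributes a $2\times2$ block to $M$ with diagonal entries $a(k)$ and $b(k)$. Passing to the second graph exchanges $a$ and $b$ and changes nothing else. Each vertex of the triangle receives $a+b$ in both graphs, so they are Bloch isospectral.
\end{example}

\chapter{The size of isospectral families}

Here $\alpha=0$ and $G$ is leafless with $n\ge2$, so all degrees are at least $3$. As in \cite[Chapter 5]{Rue11}, we use that an orbit with an even number of backtracks contributes a positive amount to \eqref{eq:trace}.

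For a set $A$ of edges and $e\notin A$, let $\delta_A(e)$ be the length of a shortest path in $A$ between the ends of $e$. It is $0$ for a loop and $\infty$ if there is no such path. Put
\[
m_A(e)=L(e)+\min\{L(e),\delta_A(e)\}.
\]

\begin{lemma}\label{lem:greedy}
The shortest orbits not contained in $A$ have length $\min_{e\notin A}m_A(e)$, and all of them contribute a positive amount.
\end{lemma}

\begin{proof}
Each $m_A(e)$ is the length of an orbit through $e$. Suppose an orbit has at least two steps outside $A$, and let $e$ be the shortest edge among them. Its length is at least $2L(e)\ge m_A(e)$. If equality holds, it has exactly two steps, and so has zero or two backtracks.

An orbit with exactly one step $e$ outside $A$ has length at least $L(e)+\delta_A(e)\ge m_A(e)$. If equality holds, the rest of it is a shortest path in $A$, and there is no backtrack.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
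Order the edges of $G$ so that $e_j$ minimizes $m_A$ for $A=\{e_1,\dots,e_{j-1}\}$. We claim that the spectrum and the combinatorial graph with this order determine all lengths.

Suppose the lengths in $A$ are known. The spectrum gives the sums $\sum_hc(s,h)$, and we can subtract the contributions of all orbits contained in $A$. By Lemma \ref{lem:greedy}, the least $s$ with a nonzero remainder is $m_A(e_j)$. The number $\delta_A(e_j)$ is known, and $m_A(e_j)$ is strictly increasing in $L(e_j)$. This determines $L(e_j)$ and proves the claim.

So $I(n)$ is at most the number of combinatorial graphs with ordered edges, Betti number $n$ and all degrees at least $3$. Such a graph has $V\le2n-2$ vertices and $E=V+n-1$ edges. It is described by a partition of the $2E$ edge ends into $V$ nonempty classes. Therefore
\[
I(n)\le\sum_{V=1}^{2n-2}\frac{V^{2E}}{V!}\le\sum_{V=1}^{2n-2}e^VV^{V+2n-2}\le e^{2n}(2n)^{4n-3}\le(4n)^{4n}.
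\]

For the lower bound, let $Y(x)$ consist of two parallel edges of length $x\in(0,1)$ from the root to a vertex that carries a loop of length $2(1-x)$. The rules of Chapter 7 give $y_{Y(x)}=2\tan k$ for every $x$.

Let $m=\lfloor(n-1)/2\rfloor\ge3$. On a circle of length $3$ choose a set of $m$ points that no nontrivial isometry of the circle preserves. Attach $Y(x_1),\dots,Y(x_m)$ at these points in any order, where the $x_j$ are distinct. If $n$ is even, add a unit loop at one further fixed point.

These $m!$ graphs are leafless and isospectral and have Betti number $n$. An isometry between two of them preserves the circle, which is the only block of length $3$, and it preserves the set of $m$ points. So it is the identity on the circle, and the two orders agree.
\end{proof}

\chapter{Disconnected graphs}

\begin{proposition}
Let $G$ and $G'$ be Bloch isospectral, possibly disconnected, and without isolated vertices. Then their components that are not trees can be paired so that paired components have isometric cores. If $G$ is leafless, then $G'$ is isometric to $G$.
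\end{proposition}

\begin{proof}
Theorem \ref{thm:secular} and Lemmas \ref{lem:hadamard} and \ref{lem:minimal} still hold, with $l(h)=\infty$ when no closed walk has class $h$. So $\phi$ preserves $l$. A nonzero class has finite $l$ exactly when it is supported in one component. Two such classes belong to the same component exactly when their sum is zero or has finite $l$. Hence $\phi$ matches the nonzero homology groups of the components, and Theorem \ref{thm:length} applies to the cores of each pair. If $G$ is leafless, the equality of total lengths leaves no room for further edges in $G'$.
\end{proof}

\end{document}
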